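\documentclass[aps,prb,onecolumn,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\res}{Res}

\begin{document}

\title{Scattering of sound by shock waves of finite width in nonlinear transmission lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known coefficients of reflection of small amplitude waves (sound) from a shock in a nonlinear transmission line, and of their transmission through it, treat the shock as a discontinuity. We study scattering by the actual shock profile in the lossy line. In the first part of the paper both the inductors and the capacitors are nonlinear. We prove that the known coefficients are the zero frequency limits of the true ones. For weak shocks we find the whole frequency dependence of the reflection coefficient, which is given by one elementary function, independent of the characteristics and of the resistors. We also prove that for convex characteristics a shock of any strength is stable. In the second part we consider a class of half-nonlinear lines, including lines with quadratic nonlinearity and one kind of resistor. For these we obtain the reflection and transmission coefficients exactly, at arbitrary frequency and shock strength, as products of gamma functions.
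\end{abstract}

\maketitle

\section{Introduction}

A shock running along a nonlinear transmission line \cite{landauer,kengne} is a moving mirror for small amplitude waves, which we call sound. Kogan calculated the coefficients of reflection and transmission, first for the Josephson transmission line \cite{koganJ} and then for a line in which both the inductors and the capacitors are nonlinear \cite{kogan}. As in the classical problem of gas dynamics \cite{landau}, the shock was taken to be a discontinuity, so the coefficients do not depend on frequency.

The resistors which make the shock possible also give it a width, and they damp the sound. Profiles of such shocks were studied in Refs.~\onlinecite{kogan,kogan25,kogan26}, but scattering by them was not. The most recent of these papers linearizes the equations about the profile in a half-nonlinear line and analyses them with frozen coefficients. It leaves open whether there are growing global modes.

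Here we keep the profile and the losses in the scattering problem. The first part of the paper deals with the fully nonlinear line. We derive the formulas of Ref.~\onlinecite{kogan} as the limit of long waves, prove stability for convex characteristics, and obtain the universal law (\ref{weak}) for reflection from a weak shock. The second part gives the exact coefficients (\ref{Rex}) and (\ref{Tex}) for shocks of any strength in a class of half-nonlinear lines. For a strong shock in a general line we have no closed formula at finite frequency.

Several of our tools come from other fields. Hypergeometric solutions for a smooth layer go back to Epstein \cite{epstein}. Hypergeometric equations of higher order were used for a viscous atmosphere \cite{yanowitch} and, closest to our calculation, for a prescribed front moving in a dispersive dielectric \cite{trevisan}; a dissipative horizon was studied in Ref.~\onlinecite{robertson}. The reduction of a weak shock and of its eigenvalue problem to the Burgers equation is known \cite{majda,freist}. That equation has no counter-propagating wave, and it is the amplitude of this wave that we calculate. Our stability proof uses integrated variables \cite{matsumura,goodman}. It extends to two nonlinear elements and two resistors the effective velocity method for a viscous gas \cite{vasseur,he} (see Ref.~\onlinecite{mei} for a nonconvex case). That gas corresponds to a line with linear, unshunted inductors.

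\section{The line and the shock profile}
\label{line}

We use the continuum model of Ref.~\onlinecite{kogan}. An inductor with flux $\Phi$ carries the current $I(\Phi)$ and is shunted by the conductance $g=1/R_L$. A capacitor with charge $Q$ has the voltage $V(Q)$ and is in series with the resistance $r=R_C$. The circuit equations are
\begin{equation}
\label{pde}
\partial_tQ=-\partial_x\left[I(\Phi)+g\,\partial_t\Phi\right],\qquad
\partial_t\Phi=-\partial_x\left[V(Q)+r\,\partial_tQ\right].
\end{equation}
The characteristics are smooth, and we put
\begin{equation}
A=\frac{dI}{d\Phi}>0,\qquad B=\frac{dV}{dQ}>0,\qquad u=\sqrt{AB},\qquad Z=\sqrt{B/A}.
\end{equation}
Thus $u$ is the speed of long waves and $Z$ is their impedance. We write the arguments for $g,r>0$. Except in Appendix~\ref{nonl}, one of $g,r$ may be zero; one differential equation then becomes algebraic and is eliminated.

A shock depends on $\tau=t-x/U$, $U>0$. It joins the state 1 ahead ($\tau\to-\infty$) to the state 2 behind ($\tau\to+\infty$) and obeys
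\begin{equation}
\label{prof}
g\Phi'=U(Q-Q_1)-I(\Phi)+I_1,\qquad rQ'=U(\Phi-\Phi_1)-V(Q)+V_1 .
\end{equation}
Both states are fixed points of (\ref{prof}), and we assume
\begin{equation}
\label{lax}
u_1<U<u_2 .
\end{equation}
Reversing the signs of all the variables if necessary, we take $Q_2>Q_1$. Then $\Phi_2>\Phi_1$, and the shock impedance $Z_s=(\Phi_2-\Phi_1)/(Q_2-Q_1)$ is positive. The exponents at the fixed point $j=1,2$ are the real and distinct roots of
\begin{equation}
\label{fix}
(A_j+g\mu)(B_j+r\mu)=U^2 ,
\end{equation}
so 1 is a saddle and 2 is a stable node.

If the rectangle with corners 1 and 2 contains no other fixed point, a profile exists and is monotonic. Indeed, the unstable direction at the saddle has positive components. The vector $(\Phi',Q')$ solves a linear system with positive off-diagonal coefficients, so its components stay positive. The orbit cannot reach the side $\Phi=\Phi_2$, where $g\Phi'=U(Q-Q_2)\le0$, nor, similarly, the side $Q=Q_2$. Hence it ends at the point 2. For convex $V$ and $I$ the condition on the rectangle is automatic: the fixed points correspond to zeros of the concave function $U(Q-Q_1)+I_1-I\big(\Phi_1+[V(Q)-V_1]/U\big)$, whose slope at $Q_1$ is positive.

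\section{The sound in the lossy line}
\label{sound}

Let us add to the profile $(\Phi,Q)$ the perturbation $e^{st}X(\tau)$, $X=(\phi,q)^T$. For $s=-i\omega$ it has the frequency $\omega$ in the frame of the shock. With $D=d/d\tau$, the linearized equations are
\begin{subequations}
\label{lin}
\begin{align}
U(D+s)q&=D\left[A(\tau)+g(D+s)\right]\phi,\label{lina}\\
U(D+s)\phi&=D\left[B(\tau)+r(D+s)\right]q.\label{linb}
\end{align}
\end{subequations}
For $s\ne0$, if one component vanishes identically, so does the other. For example, $q=0$ gives $(D+s)\phi=0$ and $A\phi=\text{const}$, which is possible only for $\phi=0$ because $A$ has positive limits at infinity.

Equation (\ref{lin}) is equivalent to the first order system
\begin{equation}
\label{sys}
\left[\mathsf G(D+s)+\mathsf M\right]X=Y,\qquad DY=Us\,\mathsf SX,
\end{equation}
where
\begin{equation}
\mathsf G=\begin{pmatrix}g&0\\0&r\end{pmatrix},\qquad
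\mathsf M(\tau)=\begin{pmatrix}A&-U\\-U&B\end{pmatrix},\qquad
\mathsf S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
Its order is $N=4$, or $N=3$ if $gr=0$.

On the uniform background $j$ the solutions are $e^{\mu\tau}E_\mu$, where
\begin{equation}
\label{P}
P_j(\mu)\equiv\mu^2(A_j+gp)(B_j+rp)-U^2p^2=0,\qquad p=\mu+s,
\end{equation}
and $E_\mu=\big(\mu(B_j+rp)/(Up),\,1\big)^T$. We denote the roots of $P_1$ by $\alpha_k$ and those of $P_2$ by $\beta_k$, $k=0,\dots,N-1$. For small $s$ two roots on each side describe sound:
\begin{equation}
\label{small}
\beta_0\simeq\frac{Us}{u_2-U},\quad \beta_1\simeq-\frac{Us}{u_2+U},\quad
\alpha_1\simeq-\frac{Us}{U+u_1},\quad \alpha_2\simeq-\frac{Us}{U-u_1}.
\end{equation}
The waves $\beta_0,\alpha_2$ go to the right and have $E\to(Z_j,1)^T$. The waves $\beta_1,\alpha_1$ go to the left and have $E\to(-Z_j,1)^T$. The other roots tend to those of (\ref{fix}), among which only the limit of $\alpha_0$ is positive. At larger $s$ we keep the labels by continuity.

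For $\re s\ge0$, $s\neq0$, no root is purely imaginary. For imaginary $\mu\ne0$, Eq.~(\ref{P}) is a quadratic equation for $p$ with coefficients of one sign, which gives $\re s=\re p<0$; and $\mu=0$ gives $s=0$. Counting at small positive $s$, we conclude that throughout this region $\alpha_0$ and $\beta_0$ are the only roots with positive real part.

A wave in a lossy line decays in the direction in which it travels. Thus behind the shock $\beta_0$ is the only incident wave, and ahead of it $\alpha_0$ is the only wave which decays away from the front.

\section{Reflection and transmission at finite frequency}
\label{scat}

Since the waves are damped, their amplitudes must be defined with some care. Near each fixed point $\mathsf M-\mathsf M_j$ has an asymptotic expansion in exponentials $e^{-d|\tau|}$, $d>0$, with polynomial coefficients. Let $\Lambda_j$ be the discrete set of these rates and of their sums. We call $s$ regular if on each side the roots are simple and no two of them differ by an element of $\Lambda_j$. Each root $\mu$ then defines a unique solution with the asymptotic expansion
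\begin{equation}
e^{\mu\tau}\Big[E_\mu+\sum_{d\in\Lambda_j}e^{-d|\tau|}\times\text{polynomial}\Big].
\end{equation}
We denote these solutions by $X^-_k$ ahead of the shock and by $X^+_k$ behind it.

The values of $s$ which are not regular are isolated. The roots are simple at small $s\ne0$, so the discriminant has finitely many zeros. Further, Eq.~(\ref{P}) means $s=p\mp Up/\sqrt{(A_j+gp)(B_j+rp)}$. If two roots differed by the same $d\neq0$ for infinitely many $s$, they would do so identically. The finite nonempty set of $p$ where this function is infinite would then be invariant under the shift by $d$, which is impossible. Below, the scattering coefficients are taken at regular $s$.

Let us expand
\begin{equation}
\label{conn}
X_l^-=\sum_kc_{kl}X_k^+ .
\end{equation}
Sound incident from the rear is described by $X_0^-/c_{00}$. Sound incident from the front is described by $X_l^--(c_{0l}/c_{00})X_0^-$, where $l=1$ for a wave which meets the shock and $l=2$ for a wave which is overtaken by it. Hence the coefficients of reflection and transmission are
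\begin{equation}
\label{RT}
R=\frac{c_{10}}{c_{00}},\qquad T_l=c_{1l}-Rc_{0l}.
\end{equation}
These are ratios of the charge amplitudes extrapolated to $\tau=0$. The ratios of the flux amplitudes follow from $E_\mu$.

\subsection{Long waves}

We use the gap lemma \cite{gardner,howard}. Let the matrix of a linear system be analytic in $s$ near $s=0$ and tend to its limit exponentially in $\tau$, uniformly in $s$. The lemma states that each analytic eigenvalue $\mu(s)$ of the limit, with an analytic eigenvector $v(s)$, gives a solution $e^{\mu\tau}[v+O(e^{-\gamma|\tau|})]$ which is analytic in $s$ near zero, with a fixed $\gamma>0$.

The lemma applies to (\ref{sys}). For the sound waves $\mu/s$ is analytic, and at $s=0$ the eigenvectors have
\begin{equation}
\label{Y}
\mathsf SY=(\pm u_j-U)(\pm Z_j,1)^T .
\end{equation}
The remaining eigenvectors have $Y=0$ at $s=0$, so on each side we obtain an analytic basis. For small $s$ this basis can be used in (\ref{RT}). Behind the shock the change of basis involves only $X_k^+$ with $k\ge2$. Ahead it can only add to $X^-_{1,2}$ a multiple of $X_0^-$, which drops out of $T_{1,2}$.

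At $s=0$ the solution $X_0^-$ is proportional to $(\Phi',Q')^T$, so $c_{00}=c_{10}=0$. For this solution $Y=Us\,\mathsf S\int_{-\infty}^\tau X_0^-d\tau$. Differentiating with respect to $s$ at $s=0$ (which we denote by a dot) and letting $\tau\to+\infty$, we get
\begin{equation}
\label{b1}
\dot c_{00}(u_2-U)\binom{Z_2}{1}-\dot c_{10}(u_2+U)\binom{-Z_2}{1}=\text{const}\binom{Z_s}{1}
\end{equation}
with a nonzero constant. It follows that $\dot c_{00}\propto Z_2+Z_s\ne0$, so $R$ and $T_{1,2}$ are analytic at $s=0$.

For incidence from the front we use the constancy of $Y$ at $s=0$. Substituting $c_{1l}=T_l+Rc_{0l}$ and using (\ref{Y}) and (\ref{b1}), we find that
\begin{equation}
\label{b2}
T_{1,2}(u_2+U)\binom{-Z_2}{1}-(U\pm u_1)\binom{\mp Z_1}{1}\quad\text{is a multiple of}\quad\binom{Z_s}{1}.
\end{equation}
Solving (\ref{b1}) and (\ref{b2}) we obtain, for a shock of any strength in any line,
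\begin{subequations}
\label{long}
\begin{align}
R&=-\frac{(u_2-U)(Z_2-Z_s)}{(u_2+U)(Z_2+Z_s)}+O(\omega),\label{R0}\\
T_{1,2}&=\frac{(U\pm u_1)(Z_s\pm Z_1)}{(U+u_2)(Z_s+Z_2)}+O(\omega).
\end{align}
\end{subequations}
At $\omega=0$ the corresponding flux ratios, $-R$ and $T_1Z_2/Z_1$, are the coefficients of Ref.~\onlinecite{kogan}.

\subsection{Absence of poles and stability}
\label{stab}

A zero of $c_{00}$ at real $\omega\ne0$ would mean that the shock radiates without being driven. A zero with $\re s>0$ would mean that it is unstable. Both are excluded if
\begin{equation}
\label{mono}
A'(\tau)\ge0,\qquad B'(\tau)\ge0 .
\end{equation}
For convex $I$ and $V$, the profiles of Section~\ref{line} satisfy (\ref{mono}) at any strength.

Let $\re s\ge0$, $s\ne0$, and let $X$ be a bounded solution. Then $DY$ is bounded, and integrating the first of Eqs.~(\ref{sys}) over unit intervals shows that $Y$ is bounded. Since there are no imaginary roots, $X$ and $Y$ decay exponentially at both ends. We put
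\begin{equation}
(y,w)^T=\frac{Y}{Us},\qquad \xi=Uy-g\phi,\qquad \eta=Uw-rq .
\end{equation}
Equation (\ref{sys}) becomes $y'=q$, $w'=\phi$, $(D+s)\xi=A\phi$, $(D+s)\eta=Bq$. Hence
\begin{equation}
\label{ident}
\frac{d}{d\tau}\left[U\re(yw^*)-\frac{|\xi|^2}{2A}-\frac{|\eta|^2}{2B}\right]
=g|\phi|^2+r|q|^2+\left(\re s+\frac{A'}{2A}\right)\frac{|\xi|^2}{A}
+\left(\re s+\frac{B'}{2B}\right)\frac{|\eta|^2}{B}.
\end{equation}
The integral of the left side vanishes, and every term on the right is nonnegative. Therefore $X=0$.

Thus under (\ref{mono}) there are no eigenvalues with $\re s\ge0$ other than $s=0$, and the scattering problems have unique solutions at every regular real frequency. The argument needs only that $A(\tau)$ and $B(\tau)$ are nondecreasing and have finite positive limits. It therefore answers the question left open in Ref.~\onlinecite{kogan26} for all the admissible profiles with monotonic sound speed constructed there. Nonlinear stability is proved in Appendix~\ref{nonl}.

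\section{Weak shocks in the fully nonlinear line}
\label{ws}

Let us fix the line and the state 1, and let $\varepsilon=Q_2-Q_1\to+0$. Quantities without an index now refer to the state 1. We assume the generic case $V_{QQ}+Z^3I_{\Phi\Phi}>0$ and define
\begin{equation}
\varrho=\frac rZ+gZ,\qquad
\vartheta=\frac{V_{QQ}-Z^3I_{\Phi\Phi}}{V_{QQ}+Z^3I_{\Phi\Phi}},\qquad e_\pm=(\pm Z,1)^T .
\end{equation}
The origin of $\tau$ is put where $Q=(Q_1+Q_2)/2$. The estimates which justify the limits taken in this Section are given in Appendix~\ref{est}.

Let $\kappa$ be the rate at which the profile approaches the state 2, and let $\theta=\kappa\tau$. The profile $(Q-Q_1)/\varepsilon$ tends to $\sigma(\theta)=1/(1+e^{-\theta})$, and
\begin{equation}
\label{W}
\frac{\mathsf M-\mathsf M_1}{\kappa}\to\sigma\mathsf N,\qquad
\mathsf W\equiv\frac{\mathsf M-\mathsf M_2}{\kappa}\to-(1-\sigma)\mathsf N,\qquad
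\mathsf N=\frac{2Z\varrho\,\diag(ZI_{\Phi\Phi},V_{QQ})}{V_{QQ}+Z^3I_{\Phi\Phi}} .
\end{equation}
Note that $e_+^T\mathsf Ne_+=2Z\varrho$ and $e_-^T\mathsf Ne_+=2Z\varrho\vartheta$. The two tails have the same rate to leading order, so (\ref{fix}) gives $u_{1,2}^2-U^2\simeq\mp u\varrho\kappa$ and $\kappa\simeq(u_2-u_1)/\varrho$.

We scale the frequency as
\begin{equation}
\label{nu}
\omega=\nu\omega_*,\qquad \omega_*=\frac{\varrho\kappa^2}{2u},\qquad m(m+1)=-i\nu,\quad\re m>0,
\end{equation}
where $\nu\ne0$ is real and fixed, so that $m$ is not real. For $\mu=\kappa\zeta$,
\begin{equation}
\frac{P_{1,2}(\kappa\zeta)}{u\varrho\kappa^3}\to\zeta\left[\zeta^2\mp\zeta-m(m+1)\right].
\end{equation}
Hence the scaled roots $a_k=\alpha_k/\kappa$ and $b_k=\beta_k/\kappa$ have the limits
\begin{equation}
\label{roots}
(a_0,a_1,a_2)\to(1+m,\,0,\,-m),\qquad (b_0,b_1,b_2)\to(m,\,0,\,-1-m),
\end{equation}
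while $\alpha_3,\beta_3\to-u\varrho/(gr)$. More precisely, $\beta_1\simeq-s/2$ and $dP_2/d\mu\simeq-2u^2s$ at $\mu=\beta_1$.

Now we treat $(\mathsf M-\mathsf M_j)X/\kappa$ in (\ref{sys}) as a source. The response of the uniform line to it is $-\mathsf H_j$, where
\begin{equation}
\label{H}
\mathsf H_j(\zeta)=\frac{\kappa}{P_j(\mu)}
\begin{pmatrix}\mu^2(B_j+rp)&Up\mu\\Up\mu&\mu^2(A_j+gp)\end{pmatrix}
\to\frac{e_+e_+^T}{Z\varrho}\,\frac{\zeta}{\zeta^2\mp\zeta-m(m+1)} .
\end{equation}
Taking $j=1$ we find $X_0^-\to e_+\psi(\theta)$, where
\begin{equation}
\label{burg}
\psi_{\theta\theta}-\psi_\theta-m(m+1)\psi=-2(\sigma\psi)_\theta,\qquad
\psi\simeq e^{(1+m)\theta}\quad(\theta\to-\infty).
\end{equation}
Using $\sigma_\theta=\sigma(1-\sigma)$, one checks that $\chi=\sigma e^{m\theta}$ satisfies $\chi_{\theta\theta}+(2\sigma-1)\chi_\theta=m(m+1)\chi$. Therefore
\begin{equation}
\psi=\frac{\chi_\theta}{1+m}=\frac{\sigma(1+m-\sigma)}{1+m}\,e^{m\theta}.
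\end{equation}

The reflected wave is of order $\varepsilon^2$ and is lost in this limit. We recover it from an exact relation. Let a hat denote the transform $\int e^{-\zeta\theta}(\cdot)\,d\theta$ over the whole axis, and let $J=\mathsf WX_0^-$. In the strip $\re b_0<\re\zeta<\re a_0$ we have
\begin{equation}
\label{LS}
\hat X_0^-(\zeta)=-\mathsf H_2(\zeta)\hat J(\zeta).
\end{equation}
Both sides continue meromorphically to the left, and the residue of $\hat X_0^-$ at $b_k$ is the amplitude of the wave $k$. Thus
\begin{equation}
\label{amp}
c_{k0}E_{\beta_k}=-\Big[\res_{\zeta=b_k}\mathsf H_2\Big]\hat J(b_k).
\end{equation}
The small factor now sits in the explicitly known residue:
\begin{equation}
\label{resid}
\res_{\zeta=b_0}\mathsf H_2\to\frac{m}{2m+1}\,\frac{e_+e_+^T}{Z\varrho},\qquad
\frac1s\res_{\zeta=b_1}\mathsf H_2\to-\frac{e_-e_-^T}{8uZ}.
\end{equation}
So we need $\hat J$ only to leading order. With $\sigma$ as the integration variable it reduces to two beta integrals:
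\begin{equation}
\label{Jhat}
\hat J(\zeta)\to-\frac{\mathsf Ne_+}{1+m}\int_0^1\left(\frac{\sigma}{1-\sigma}\right)^{m-\zeta}(1+m-\sigma)\,d\sigma
=-\mathsf Ne_+\,\frac{1+m+\zeta}{2(1+m)}\,\frac{\pi(m-\zeta)}{\sin\pi(m-\zeta)} .
\end{equation}
The last expression also gives the continuation beyond the strip where the integral converges. Substitution into (\ref{amp}) yields
\begin{equation}
c_{00}\to\frac{m}{1+m},\qquad \frac{c_{10}}{s}\to-\frac{\varrho\vartheta}{8u}\,\frac{\pi m}{\sin\pi m}.
\end{equation}
Since $s=m(m+1)\omega_*$, we arrive at
\begin{equation}
\label{weak}
\boxed{\;R=-\left(\frac{u_2-u_1}{4u}\right)^2\big[\vartheta F+o(1)\big],\qquad
F=(1+m)^2\,\frac{\pi m}{\sin\pi m}\;}
\end{equation}
for every fixed $\nu\neq0$.

For a weak shock $u_2-U\simeq(u_2-u_1)/2$ and $Z_2-Z_s=\vartheta Z(u_2-u_1)/(2u)+O(\varepsilon^2)$, so (\ref{R0}) is (\ref{weak}) with $F=1$. Hence, whenever $\vartheta\ne0$, the ratio $R(\omega)/R(0)$ tends to the universal function $F$. The characteristics and the resistors enter this ratio only through $\omega_*$. From (\ref{nu}),
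\begin{subequations}
\begin{align}
|F|&=1+\left(3-\pi^2/6\right)\nu^2+O(\nu^4), &&|\nu|\ll1,\\
|F|&\simeq2\pi|\nu|^{3/2}\exp\left(-\pi\sqrt{|\nu|/2}\right), &&|\nu|\gg1 .
\end{align}
\end{subequations}
The reflection, referred to the middle of the front, first exceeds that from a discontinuity and then is cut off. The discontinuity is a good approximation only for $\omega\ll\omega_*\simeq(u_2-u_1)^2/(2u\varrho)$, a band which shrinks as the square of the shock strength.

\section{Half-nonlinear lines with a logistic profile}
\label{half}

We now drop the assumption that the shock is weak and take the inductors to be linear, $A=\text{const}$. Consider the profiles for which
\begin{equation}
\label{logi}
B(\tau)=\frac{B_1+hB_2z}{1+hz},\qquad z=e^{\kappa\tau},\qquad
h=\begin{cases}1,&r>0,\\B_1/B_2,&r=0.\end{cases}
\end{equation}
The constant $h$ only fixes the origin of $\tau$. It is chosen to be the ratio of the leading coefficients of $P_1$ and $P_2$. Equation (\ref{logi}) holds exactly in the following cases.

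\subsection{Resistors in series with the capacitors}

Let $g=0$ and let $V$ be quadratic in $Q$. Then (\ref{prof}) becomes
\begin{equation}
rQ'=\tfrac12V_{QQ}(Q-Q_1)(Q_2-Q).
\end{equation}
The charge is logistic and $B$ is linear in it. So every shock in this line satisfies (\ref{logi}), with $\kappa=(B_2-B_1)/(2r)$.

More generally, let $V$ be a linear function plus a multiple of $(Q-Q_j)^{\ell+1}$, where $\ell$ is a positive integer and $Q_j$ is either end state. The profile equation is then of Bernoulli type, $(Q-Q_j)^\ell$ is logistic, and (\ref{logi}) holds again.

\subsection{Resistors shunting the inductors}

Let $r=0$ and let $Q$ be quadratic in $V$, so that the capacitance $1/B$ is linear in the voltage. Now $gV'=U^2(Q-Q_1)-A(V-V_1)$, and the voltage is logistic with $\kappa=U^2(B_1^{-1}-B_2^{-1})/(2g)$. Hence $1/B=(B_1^{-1}+B_2^{-1}z)/(1+z)$, which is (\ref{logi}). Power laws are included as above.

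\subsection{Both resistors}

For $g,r>0$ we can work backwards, in the spirit of the inverse design of Ref.~\onlinecite{kogan26}. We choose any $\kappa>0$ and any constants obeying (\ref{lax}), and define $B(\tau)$ by (\ref{logi}). The solution of $\mathsf GX'=-\mathsf MX$ which decays at $-\infty$ can be taken positive, as in Section~\ref{line}. It also decays at $+\infty$, because $\mathsf M_2$ is positive definite. Its integral is the shock profile for the convex characteristic defined on $[Q_1,Q_2]$ by $dV/dQ=B(\tau)$.

\section{The linear ODE with a logistic coefficient}
\label{ode}

Applying $D[A+g(D+s)]$ to (\ref{linb}) and using (\ref{lina}), we exclude $\phi$:
\begin{equation}
D^2\left[A+g(D+s)\right]\left[B(\tau)+r(D+s)\right]q=U^2(D+s)^2q .
\end{equation}
We substitute $q=(1+hz)f$. Since $Bq=B_1f+hB_2zf$, the equation splits into the two dispersion polynomials:
\begin{equation}
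P_1(D)f+hP_2(D)(zf)=0 .
\end{equation}
In terms of $a_n=\alpha_n/\kappa$, $b_n=\beta_n/\kappa$ and $\delta=z\,d/dz$, it reads
\begin{equation}
\prod_{n=0}^{N-1}(\delta-a_n)f+z\prod_{n=0}^{N-1}(\delta+1-b_n)f=0 .
\end{equation}
This is the generalized hypergeometric equation. Regularity of $s$ means here that no two $a_n$, and no two $b_n$, differ by an integer. The charge component of $X_l^-$ is
\begin{equation}
\label{sol}
q_l^-=(1+hz)\,z^{a_l}\,{}_NF_{N-1}\big(\{1+a_l-b_n\};\{1+a_l-a_n\}_{n\ne l};-z\big).
\end{equation}

We use the classical connection formula \cite{dlmf}. If no two of the upper parameters $\lambda_n$ differ by an integer, then for $z>1$
\begin{equation}
{}_NF_{N-1}(\{\lambda_n\};\{\rho_n\};-z)=\sum_k
\prod_{n\ne k}\frac{\Gamma(\lambda_n-\lambda_k)}{\Gamma(\lambda_n)}
\prod_n\frac{\Gamma(\rho_n)}{\Gamma(\rho_n-\lambda_k)}\;z^{-\lambda_k}f_k(1/z),
\end{equation}
where $f_k$ are power series with $f_k(0)=1$. Applied to (\ref{sol}), it gives the whole matrix (\ref{conn}):
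\begin{equation}
\label{ckl}
c_{kl}=h\prod_{n\ne k}\frac{\Gamma(b_k-b_n)}{\Gamma(1+a_l-b_n)}
\prod_{n\ne l}\frac{\Gamma(1+a_l-a_n)}{\Gamma(b_k-a_n)} .
\end{equation}
For $\re s\ge0$ all the arguments in $c_{00}$ have positive real parts, so $c_{00}\ne0$, in agreement with Section~\ref{stab}.

\section{Back to the scattering problem}

Substituting (\ref{ckl}) into (\ref{RT}) we obtain the reflection coefficient
\begin{equation}
\label{Rex}
\boxed{\;R=\frac{\Gamma(b_1-b_0)\,\Gamma(1+a_0-b_1)}{\Gamma(b_0-b_1)\,\Gamma(1+a_0-b_0)}
\prod_{n\ge2}\frac{\Gamma(b_1-b_n)}{\Gamma(b_0-b_n)}
\prod_{n\ge1}\frac{\Gamma(b_0-a_n)}{\Gamma(b_1-a_n)}\;}
\end{equation}

The difference which defines $T_l$ is also a single product. Let $[x]=\sin\pi x$. Because $\Gamma(x)\Gamma(1-x)=\pi/[x]$, the element $c_{kl}$ equals $1/[b_k-a_l]$ times a factor depending only on $k$ and a factor depending only on $l$. Hence
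\begin{equation}
\frac{T_l}{c_{1l}}=1-\frac{[b_0-a_0][b_1-a_l]}{[b_1-a_0][b_0-a_l]}
=\frac{[b_1-b_0][a_0-a_l]}{[b_1-a_0][b_0-a_l]} .
\end{equation}
This is an identity between meromorphic functions of the $a_n$ and $b_n$. Absorbing the four sines into the gamma functions, we obtain
\begin{equation}
\label{Tex}
\boxed{\;T_l=h\,\frac{\Gamma(b_0-a_l)\,\Gamma(1+a_0-b_1)}{\Gamma(a_0-a_l)\,\Gamma(1+b_0-b_1)}
\prod_{n\ge2}\frac{\Gamma(b_1-b_n)}{\Gamma(1+a_l-b_n)}
\prod_{n\ne0,l}\frac{\Gamma(1+a_l-a_n)}{\Gamma(b_1-a_n)}\;}
\end{equation}
Equations (\ref{Rex}) and (\ref{Tex}) hold for all the shocks of Section~\ref{half}, at any regular frequency. They contain only the width of the front and the roots of the dispersion law (\ref{P}) on its two sides.

Two limits provide independent checks. For $\omega\to0$ the roots (\ref{small}) are small, and $\Gamma(x)\simeq1/x$ gives
\begin{equation}
R\to-\lim\frac{(b_1-a_1)(b_1-a_2)}{(b_0-a_1)(b_0-a_2)}=-\left(\frac{u_2-U}{u_2+U}\right)^2,\qquad
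T_{1,2}\to\left(\frac{U\pm u_1}{U+u_2}\right)^2 .
\end{equation}
This is (\ref{long}) with $Z_j=u_j/A$ and $Z_s=U/A$. For a weak shock we insert (\ref{roots}) into (\ref{Rex}) and get
\begin{equation}
R\simeq\frac{b_1-a_1}{2}\,\Gamma(-m)\Gamma(2+m),\qquad
b_1-a_1\simeq\frac{m(m+1)}{8}\left(\frac{u_2-u_1}{u}\right)^2 ,
\end{equation}
which is (\ref{weak}) with $\vartheta=1$.

Equation (\ref{pde}) is invariant under the exchange $Q\leftrightarrow\Phi$, $V\leftrightarrow I$, $r\leftrightarrow g$. After this exchange, (\ref{Rex}) and (\ref{Tex}) give the flux ratios in lines with linear capacitors. One example is the line of resistively shunted Josephson junctions with $r=0$, in the cubic approximation for the current and with zero current behind the shock ($\ell=2$).

\appendix

\section{Estimates for the weak shock limit}
\label{est}

Below, $C$ denotes constants independent of $\varepsilon$, and $X=X_0^-$.

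{\it The profile.} We append $U'=0$ to (\ref{prof}). A small shock lies on a center manifold through $(\Phi_1,Q_1,u)$, which can be taken to have any prescribed finite smoothness \cite{majda}. On it
\begin{equation}
\Phi-\Phi_1=(Q-Q_1)[Z+O(\varepsilon)],\qquad Q'=(Q-Q_1)(Q_2-Q)\,k(Q,U).
\end{equation}
At $U=u$ we add the first of Eqs.~(\ref{prof}), multiplied by $Z$, to the second. The linear terms cancel, and we find $k(Q_1,u)=(V_{QQ}+Z^3I_{\Phi\Phi})/(2Z\varrho)$.

Thus $\kappa=\varepsilon k(Q_2,U)$, and $v=(Q-Q_1)/\varepsilon$ obeys $v_\theta=v(1-v)f_\varepsilon(v)$. Here $f_\varepsilon(1)=1$, and $f_\varepsilon\to1$ with any given number of derivatives. This proves (\ref{W}), together with the bound $|\mathsf M-\mathsf M_1|\le C\kappa\min(1,e^{\theta/2})$. Integration gives
\begin{equation}
e^{-\theta}=\frac{1-v}{v}\exp\int_{1/2}^v\frac{1-1/f_\varepsilon(\tilde v)}{\tilde v(1-\tilde v)}\,d\tilde v ,
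\end{equation}
where the integrand is regular at $\tilde v=1$. So for $\theta\ge0$ the matrix $\mathsf W$, as a function of $e^{-\theta}$, converges with any given number of derivatives. By Taylor's formula, for any fixed $K$,
\begin{equation}
\label{tay}
\Big|\mathsf W-\sum_{n=1}^K\mathsf W_ne^{-n\theta}\Big|\le Ce^{-(K+1)\theta},\qquad\theta\ge0,
\end{equation}
and the coefficients $\mathsf W_n$ converge as $\varepsilon\to0$.

{\it The solution.} Let $\mathcal G_j(\theta)$ be the sum of the residues of $e^{\zeta\theta}\mathsf H_j(\zeta)$. The residues of $\mathsf H_j$ at the roots (\ref{roots}) converge by (\ref{H}). The residue at the fourth root is bounded, and the real part of that scaled root tends to $-\infty$. Hence for $\theta>0$ the kernels $\mathcal G_j$ converge pointwise, and
\begin{equation}
|\mathcal G_1|\le Ce^{\theta\re a_0},\qquad|\mathcal G_2|\le Ce^{\theta\re b_0}.
\end{equation}
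The solution satisfies the two Volterra equations
\begin{subequations}
\label{volt}
\begin{align}
X(\theta)&=e^{a_0\theta}E_{\alpha_0}-\int_{-\infty}^\theta\mathcal G_1(\theta-\theta')\,\frac{\mathsf M-\mathsf M_1}{\kappa}X\,d\theta',\label{v1}\\
X(\theta)&=-\int_{-\infty}^\theta\mathcal G_2(\theta-\theta')\,\mathsf WX\,d\theta'.\label{v2}
\end{align}
\end{subequations}
The second has no free term because $\re a_0>\re b_k$ for all $k$. If $gr=0$, there is no fourth root and $\mathsf H_j(\infty)=O(\kappa)$. The left sides of (\ref{volt}) then acquire a matrix factor $1+O(\kappa)$, which does not affect the estimates.

After division by $e^{a_0\theta}$, the kernel of (\ref{v1}) is bounded by $C\min(1,e^{\theta'/2})$. The iteration series therefore converges on each half-line $\theta\le\theta_0$, uniformly in $\varepsilon$, and we may pass to the limit term by term. The limit is the integral form of (\ref{burg}). So $X\to e_+\psi$ pointwise, with $|X|\le Ce^{\theta\re a_0}$ for $\theta\le0$. Since $|\mathsf W|\le Ce^{-\theta}$ for $\theta\geq 0$, Gronwall's inequality applied to (\ref{v2}) gives $|X|\le Ce^{\theta\re b_0}$ there. The transform of (\ref{v2}) is (\ref{LS}).

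{\it The continuation.} Let $\hat X_>$ and $\hat X_<$ be the parts of $\hat X$ coming from $\theta>0$ and $\theta<0$. By dominated convergence, they converge locally uniformly for $\re\zeta>\re m$ and for $\re\zeta<1+\re m$ respectively. We fix $K>\re m$. Equations (\ref{tay}) and (\ref{LS}) give
\begin{equation}
\label{rec}
\hat J(\zeta)=\sum_{n=1}^K\mathsf W_n\hat X_>(\zeta+n)+\Delta(\zeta),\qquad
\hat X_>=-\mathsf H_2\hat J-\hat X_< ,
\end{equation}
where $\Delta$ is analytic and converges for $\re m-K-1<\re\zeta<\re m+1$.

Used alternately, the two relations (\ref{rec}) continue $\hat J$ and $\hat X_>$ to the left, one unit at a time. Each step preserves convergence away from the limiting poles. By (\ref{roots}), the possible limiting poles of $\hat J$ are $m-n$, $-n$ and $-1-m-n$ with $n\ge1$. As $m$ is not real, neither $0$ nor $m$ is among them. Therefore (\ref{Jhat}) holds uniformly near these two points, which is what was used in (\ref{amp}).

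\section{Nonlinear stability of the shock}
\label{nonl}

Let $g,r>0$, and let the profile $(\bar\Phi,\bar Q)$, of any strength, satisfy (\ref{mono}). We write $\Phi=\bar\Phi+\phi$ and $Q=\bar Q+q$. Suppose that initially $q=-y_x$ and $\phi=-w_x$, where $y$ and $w$ are small in $H^2(\mathbb R)$; such a perturbation carries no net charge or flux. We show that the solution of (\ref{pde}) exists for all $t>0$, and that $\phi,q\to0$ in $H^1$, hence uniformly.

We put $\xi=y-g\phi$ and $\eta=w-rq$, so that
\begin{equation}
\label{ell}
q+g\phi_x=-\xi_x,\qquad\phi+rq_x=-\eta_x .
\end{equation}
After the Fourier transform this system has the determinant $1+grk^2$. It therefore defines $\phi$ and $q$ in terms of $\xi$ and $\eta$, and
\begin{equation}
\label{ellb}
\|\phi\|_{H^1}^2+\|q\|_{H^1}^2\le C\mathcal D,\qquad\mathcal D=\int(\xi_x^2+\eta_x^2)\,dx .
\end{equation}
Equation (\ref{pde}), integrated once in $x$, becomes
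\begin{equation}
\label{ban}
\xi_t=I(\bar\Phi+\phi)-I(\bar\Phi),\qquad\eta_t=V(\bar Q+q)-V(\bar Q).
\end{equation}
This is an ordinary differential equation in $H^1\times H^1$ whose right side is Lipschitz on a small ball, uniformly in $t$. Its solution exists as long as it stays in that ball.

Let $\mathcal E=\frac12\int(\xi^2/A+\eta^2/B)\,dx$, with $A$ and $B$ taken on the profile. We have $\xi_t=A\phi+O(\phi^2)$ and $\eta_t=Bq+O(q^2)$. Also $A_t,B_t\ge0$, and $\int(y\phi+wq)\,dx=-\int(yw)_x\,dx=0$. Hence, while $\xi$ and $\eta$ are small in $H^1$,
\begin{equation}
\frac{d\mathcal E}{dt}\le-\int\left[(g-C|\xi|)\phi^2+(r-C|\eta|)q^2\right]dx
\le-\frac12\int(g\phi^2+rq^2)\,dx .
\end{equation}
Differentiating (\ref{ban}) and using (\ref{ell}), we get $\xi_{xt}=-I_\Phi(\Phi)(\xi_x+q)/g+O(|\phi|)$, and a similar equation for $\eta_x$. So, for some $c>0$,
\begin{equation}
\frac{d\mathcal D}{dt}\le-c\mathcal D+C\int(\phi^2+q^2)\,dx .
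\end{equation}

For a small fixed $c_1>0$ it follows that $d(\mathcal E+c_1\mathcal D)/dt\le-cc_1\mathcal D$. The sum $\mathcal E+c_1\mathcal D$ is equivalent to the squared $H^1$ norm of $(\xi,\eta)$, so small data remain small and the solution is global. Moreover, $\mathcal D$ is integrable in time and its derivative is bounded above, so $\mathcal D\to0$. Together with (\ref{ellb}) this proves the statement.

\end{document}
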